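# The high-frequency limit in induction hardening: averaged Joule heating and surface heating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional time-domain model of induction hardening, which couples an energy balance, a phase equation and the eddy current equations. We prove that, as the frequency tends to infinity, its weak entropy solutions converge along subsequences to solutions of a reduced model. For fixed skin depth, the limit is the frequency-domain model with averaged Joule heat. For vanishing skin depth, the Joule heat becomes a nonlinear boundary flux. The workpiece is only Lipschitz, the data are large, and no regularity of the limit is assumed. Saturating magnetic laws are included, with a restriction in the second regime. As an application, we show that every surface heating pattern can be approximated by a suitable inductor current.

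## 1 Introduction and main results

In *induction hardening*, an alternating current in a coil drives eddy currents through a steel part. Their Joule heat turns a surface layer into austenite, which a subsequent quench converts into hard martensite. The process has two small parameters. The period of the current is far shorter than the heating time, and the *skin depth* is often far smaller than the part.

Simulations therefore rarely resolve the time-dependent Maxwell system. They freeze the temperature, solve a periodic problem and insert the mean Joule heat into the energy balance [10, 23]. A very thin skin layer is replaced by a surface impedance, and the heat then enters as a boundary flux. For saturating steel, such laws are used in engineering, see [1, 9].

The frequency-domain model is analysed, for instance, in [13] and [6], and nonlinear periodic eddy currents in [5]. The time-domain model is treated in [15] and [17]. Hömberg and Lasarzik [16] introduce weak entropy solutions for it and prove existence and weak-strong uniqueness. They also raise the question of the singular limit for high frequencies [16, Sec. 1]. The rigorous skin effect asymptotics known to us concern linear Maxwell equations with given coefficients and smooth conductors [21, 11, 8]; see [12] for the difficulties at corners. Given heat sources that concentrate at a boundary are studied in [4]. We know of no derivation of either reduced model from the coupled system.

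This paper gives such a derivation. The relative energy method suggested in [16] needs a regular limit, which cannot be expected at the edges of a gear. We work with the weak solutions directly. The main difficulty is that the Joule heat is quadratic in a field that both oscillates and concentrates, while the conductivity depends on a temperature with no uniform regularity. We bound the absorbed power by comparing the field with its translate by half a period. We then identify the limit from the balance of active and reactive power in each frequency. The other tools are classical: two-scale convergence [2], Minty's argument, and the Neumann problem on Lipschitz domains [19].

The rest of this section contains the model, the results and some preliminaries. Section 2 treats the thermal part and existence. The limit is performed in Section 3. Section 4 is devoted to uniqueness and inductor design.

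### 1.1 Model

Let $D\subset\mathbb R^3$ contain the workpiece $\Omega$. Put $\Gamma=\partial\Omega$ and $G=D\setminus\overline\Omega$, and let $\nu$ be the *inner* normal of $\Omega$. A subscript $T$ denotes the product with $(0,T)$. The unknowns are the temperature $\theta$, the phase variable $z$ and the vector potential $A$. The free energy $\psi(\theta,z)$ defines the entropy $s=-\psi_\theta$ and the internal energy $e=\psi+\theta s$. In dimensionless form, the system is

$$
\begin{aligned}
\partial_te(\theta,z)-\nabla\cdot(\kappa\nabla\theta)&=\varepsilon^2\delta^{-3}\sigma|\partial_tA|^2&&\text{in }\Omega_T,\\
\varepsilon\delta^{-2}\mathbf 1_\Omega\,\sigma\,\partial_tA+\operatorname{curl}h(z,\operatorname{curl}A)&=\operatorname{curl}F^\varepsilon&&\text{in }D_T,\\
\partial_tz&=f(\theta,z)&&\text{in }\Omega_T.
\end{aligned}\tag{1.1}
$$

The heat flux vanishes on $\Gamma$, the tangential part of $A$ vanishes on $\partial D$, and $(\theta,z,A)(0)=(\theta_0,z_0,0)$ in $\Omega$. The inductor current is the curl of

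$$F^\varepsilon(t)=\sum_{\omega\in\Lambda_0}F_\omega(t)\,\mathrm e^{\mathrm i\omega t/\varepsilon}.\tag{1.2}$$

The parameters $\varepsilon,\delta\in(0,1]$ are the relative period and the relative skin depth.

Raising the frequency for a fixed linear material corresponds to $\varepsilon=\delta^2$. Indeed, $\delta^{1/2}A$ then solves the unscaled equations with a current of frequency $1/\varepsilon$ and amplitude $\varepsilon^{1/4}$.

Our formulation differs from [16] in two respects. The current in the inductor is prescribed. We also test with all of $H_0(\operatorname{curl},D)$, and not only with solenoidal fields, so that the induced current is solenoidal.

### 1.2 Hypotheses and cell problems

**Assumption 1.**

1. $D$ and $\Omega$ are bounded Lipschitz domains with $\overline\Omega\subset D$, and $\log\theta_0,z_0\in H^1(\Omega)\cap L^\infty(\Omega)$.
2. $\psi\in C^{1,1}_{\rm loc}((0,\infty)\times\mathbb R)$ satisfies
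$$c\le-\theta\psi_{\theta\theta}\le C,\qquad|\psi_{\theta z}|+|e_z|\le C,\qquad|\psi_{zz}|\le C(1+\theta).$$
The function $f$ is bounded and Lipschitz in $(\log\theta,z)$, and $\psi_zf\le0$. The functions $\kappa(\theta,z)$ and $\sigma(\theta,z)$ are continuous with values in $[c,C]$.
3. In $\Omega$, we have $h=\partial_Bw$, where $w\in C^1(\mathbb R\times\mathbb R^3)$ depends only on $z$ and $|B|$, $w(z,0)=0$, and
$$(h(z,B)-h(z,B'))\cdot(B-B')\ge c|B-B'|^2,$$
$$|h(z,B)-h(z',B')|\le C(|B-B'|+|z-z'||B|).$$
In $G$, we have $w=|B|^2/2$ and $h=B$.
4. $\Lambda_0=-\Lambda_0\subset\mathbb R\setminus\{0\}$ is finite and $F_{-\omega}=\overline{F_\omega}$. The amplitudes $F_\omega$ are $C^2$ in time, with values in a finite-dimensional space of $L^2(D)$ fields that are curl-free near $\overline\Omega$.

This covers the constitutive laws of the existence theorem in [16] for bounded $\sigma$, with $f=-\psi_z/\tau$ and $h=B/\mu(z)$. We call $h$ *linear* if it has this form.

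The phase equation keeps $z$ bounded. Hence $c\theta-C\le e\le C\theta+C$. Moreover, $s$ is Lipschitz in $(\log\theta,z)$, $\log\theta$ is Lipschitz in $(s,z)$, and $|w_z|\le C|B|^2$. Concavity of $\psi$ in $\theta$ gives

$$e(\theta,z)=\max_{r>0}\{r\,s(\theta,z)+\psi(r,z)\}.\tag{1.3}$$

We identify $\varphi\in H_0(\operatorname{curl},D)$ with the pair $(\varphi|_\Omega,\operatorname{curl}\varphi)$ and call the space of these pairs $V$. Let $\mathcal B$ be the Biot–Savart operator, which is compact from $L^2(D)$ to $L^2(\Omega)$. Extended by zero, $\varphi$ differs from $\mathcal B\operatorname{curl}\varphi$ by a gradient. Therefore

$$V=\{(a,b):\ b\in\operatorname{curl}H_0(\operatorname{curl},D),\ a-\mathcal Bb\in\nabla H^1(\Omega)\}.\tag{1.4}$$

This is a closed subspace of $L^2(\Omega)^3\times L^2(D)^3$, since curl has closed range.

Let $\Pi$ be the orthogonal projection of $L^2(D)^3$ onto $\{b:(0,b)\in V\}$. Then $\Pi F$ is the field generated by the current $\operatorname{curl}F$ around a perfect conductor $\Omega$. By Lemma 10 below, $g_\omega:=\Pi F_\omega|_\Gamma$ is a well-defined tangential field in $L^2(\Gamma)$.

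Let $\Lambda$ be the additive group generated by $\Lambda_0$, with basis $\alpha=(\alpha_1,\dots,\alpha_d)$. Let $Y$ be the $d$-torus with normalized measure. For $\omega=k\cdot\alpha\in\Lambda$, we write $u_\omega$ for the coefficient of $\mathrm e^{\mathrm ik\cdot y}$ in $u\in L^2(Y)$. Thus $\partial_\alpha=\alpha\cdot\nabla_y$ multiplies $u_\omega$ by $\mathrm i\omega$. We set $F_\omega=0$ for $\omega\notin\Lambda_0$.

*Volume cell problem.* For fixed $t$, find a real $B\in L^2(D\times Y)^3$ with $B_\omega=\operatorname{curl}A_\omega$, $A_\omega\in V$, such that

$$\mathrm i\omega\delta^{-2}\int_\Omega\sigma A_\omega\cdot\varphi+\int_D\big(h(z,B)_\omega-F_\omega\big)\cdot\operatorname{curl}\varphi=0\qquad(\varphi\in V,\ \omega\in\Lambda).\tag{1.5}$$

The associated heat source is

$$Q_{\rm vol}=\delta^{-3}\sigma\sum_{\omega\in\Lambda}\omega^2|A_\omega|^2\quad\text{in }\Omega_T.\tag{1.6}$$

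*Surface cell problem.* Given $z\in\mathbb R$ and a real field $g$ on $Y$ with frequencies in $\Lambda_0$, find a real $B\in L^2((0,\infty)\times Y)^3$ such that, mode by mode,

$$\partial_\alpha B=\partial_\xi^2h(z,B),\qquad h(z,B)|_{\xi=0}=g.\tag{1.7}$$

Put $P(z,g)=\int_Y\int_0^\infty|\partial_\xi h(z,B)|^2$. With the traces of $\theta$ and $z$, and with $g$ formed from the $g_\omega$, define

$$Q_{\rm surf}=\sigma(\theta,z)^{-1/2}P(z,g)\quad\text{on }\Gamma_T.\tag{1.8}$$

Both problems are uniquely solvable by Lemma 9. For linear $h$, (1.5) consists of the time-harmonic eddy current equations, and solving (1.7) gives

$$Q_{\rm surf}=\sum_{\omega\in\Lambda_0}\sqrt{\frac{|\omega|\,\mu(z)}{2\sigma(\theta,z)}}\;|g_\omega|^2.\tag{1.9}$$

### 1.3 Weak entropy solutions and main results

A *heat source* is a measure $Q$ given by the sum of nonnegative densities in $L^1(\Omega_T)$ and $L^1(\Gamma_T)$. For $v\ge0$, put

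$$\mathcal P(t;v)=\int_\Omega\Big[v\Big(\kappa|\nabla\log\theta|^2-\frac{\psi_zf}{\theta}\Big)-\kappa\nabla\log\theta\cdot\nabla v\Big]+\int\frac v\theta\,\mathrm dQ(t).$$

**Definition 2.** A pair $(\theta,z)$ is a *weak entropy solution with source $Q$* if

- $\theta,\log\theta\in L^\infty(0,T;L^1(\Omega))$ and $\log\theta\in L^2(0,T;H^1(\Omega))$;
- $z$ solves the phase equation almost everywhere, with $z(0)=z_0$;
- for all $0\le\vartheta\in C^1_c(\overline\Omega\times[0,T))$ and almost all $t$,

$$\int_0^T\mathcal P(r;\vartheta(r))\,\mathrm dr\le-\int_{\Omega_T}s\,\partial_t\vartheta-\int_\Omega s(\theta_0,z_0)\vartheta(0),\tag{1.10}$$

$$\int_\Omega e(t)\le\int_\Omega e(\theta_0,z_0)+Q(\overline\Omega\times(0,t)).\tag{1.11}$$

A triple $(\theta,z,A)$ is a *weak entropy solution of* (1.1) if this holds with $Q=\varepsilon^2\delta^{-3}\sigma|\partial_tA|^2$, if $A\in L^\infty(0,T;V)\cap H^1(0,T;L^2(\Omega))$ with $A(0)=0$ in $\Omega$, and if for almost all $t$

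$$\varepsilon\delta^{-2}\int_\Omega\sigma\partial_tA\cdot\varphi+\int_D(h(z,\operatorname{curl}A)-F^\varepsilon)\cdot\operatorname{curl}\varphi=0\qquad(\varphi\in V).\tag{1.12}$$

This is the concept of [16]. The electromagnetic energy obeys an identity (Lemma 11), so (1.11) amounts to the total energy inequality used there.

**Theorem 3.** *Under Assumption 1, system (1.1) has a weak entropy solution for all $\varepsilon,\delta\in(0,1]$. Every weak entropy solution with a source $Q$ satisfies $\nabla\theta\in L^1(\Omega_T)$ and*

$$\int_{\Omega_T}\big(-e\,\partial_t\zeta+\kappa\nabla\theta\cdot\nabla\zeta\big)=\int_\Omega e(\theta_0,z_0)\zeta(0)+\int\zeta\,\mathrm dQ\tag{1.13}$$

*for all $\zeta\in C_c^1(\overline\Omega\times[0,T))$.*

The main result is the following.

**Theorem 4.** *Let Assumption 1 hold. There is a function $\varepsilon_0:(0,1]\to(0,1]$, depending only on the data, with the following property. Let $(\theta_n,z_n,A_n)$ be any weak entropy solutions of (1.1) with parameters $\varepsilon_n\to0$ and $\delta_n$, and let $Q_n$ be their Joule heats. Assume one of the following:*

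**(V)** *$\delta_n=\delta$ is fixed;*

**(S)** *$\delta_n\to0$, and (a) $h$ is linear, or (b) $\sigma$ is a Lipschitz function of $z$ alone, or (c) $\varepsilon_n\le\varepsilon_0(\delta_n)$.*

*Then, along a subsequence, $(\theta_n,z_n)\to(\theta,z)$ in $L^p(\Omega_T)$ for all $p<5/3$ and in measure on $\Gamma_T$, and $Q_n\to Q$ weakly$^*$ as measures on $\overline{\Omega_T}$. The pair $(\theta,z)$ is a weak entropy solution with source $Q$. This source is $Q_{\rm vol}$ in case (V) and $Q_{\rm surf}$ in case (S), evaluated at $(\theta,z)$.*

In case (S), the limit thus solves, in the sense of (1.13),

$$\partial_te-\nabla\cdot(\kappa\nabla\theta)=0\ \text{ in }\Omega_T,\qquad-\kappa\,\partial_\nu\theta=\sigma(\theta,z)^{-1/2}P(z,g)\ \text{ on }\Gamma_T.\tag{1.14}$$

The field $g$ depends only on the geometry and the current, so Maxwell's equations have decoupled from the temperature.

**Remark 5.** For the material laws of [16], no relation between $\varepsilon_n$ and $\delta_n$ is required. One case remains open: a nonlinear $h$ together with a temperature-dependent $\sigma$, when $\delta_n\to0$ and (c) fails. The function $\varepsilon_0$ comes from a compactness argument, and we prove no rate of convergence.

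Gears are hardened with a medium and a high frequency at the same time [17]. In this situation both regimes appear in the limit.

**Corollary 6.** *Let $h$ be linear, let $\delta$ be fixed, and let $\varepsilon_n,\delta_n'\to0$. Put $\varepsilon'_n=\varepsilon_n(\delta_n'/\delta)^2$. For the source $F^{\varepsilon_n}+(\delta_n'/\delta)^{1/2}\tilde F^{\varepsilon_n'}$, with $F$ and $\tilde F$ as in Assumption 1, the conclusion of Theorem 4 holds with $Q=Q_{\rm vol}[F]+Q_{\rm surf}[\tilde F]$.*

**Theorem 7.** *In addition to Assumption 1, let $e=e_1(\theta)+e_2(z)$ and $\kappa=\kappa(\theta)$, and let $\kappa/e_1'$, $e_2'$ and $f$ be Lipschitz. Let $\mathcal Q(p,t,\theta,z)\ge0$ be bounded, measurable in $(p,t)\in\Gamma_T$, and uniformly Lipschitz in $(\theta,z)$. Then there is at most one weak entropy solution with boundary source $\mathcal Q(\cdot,\cdot,\theta,z)$.*

By Lemma 9, this applies to (1.14) if $\sigma$ is Lipschitz and $g$ is bounded, as it is for $\Gamma\in C^{1,\beta}$. The whole sequence in Theorem 4 (S) then converges.

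The last result concerns the choice of the inductor current.

**Theorem 8.** *Let Assumption 1 hold with linear $h$. Let $G$ be connected and let $\Sigma\subset G$ be a ball. For every $0\le q\in L^1(\Gamma_T)$ and $\gamma>0$, there are a smooth field $F(x,t)$, supported in $\Sigma$, and $\varepsilon_1>0$ with the following property. For $F^\varepsilon=F\cos(t/\varepsilon)$ and $\varepsilon,\delta\le\varepsilon_1$, the pair $(\theta,z)$ of every weak entropy solution of (1.1) lies within $\gamma$, in $L^1(\Omega_T)$, of a weak entropy solution with boundary source $q\sqrt{\mu(z)/\sigma(\theta,z)}$.*

Suppose that the material is as in Theorem 7 and $\sigma$ is Lipschitz. Let $(\theta^*,z^*)$ be produced by any bounded flux $Q^*\ge0$, and choose $q=Q^*\sqrt{\sigma(\theta^*,z^*)/\mu(z^*)}$. Then $(\theta^*,z^*)$ can be approximated by induction heating with a single frequency. We give no bound on the size of the current.

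### 1.4 Preliminaries

#### 1.4.1 Solvability of the cell problems

**Lemma 9.** *Problems (1.5) and (1.7) have unique solutions $B$. They belong to $H^1(Y;L^2)$, so that*

$$\int\!\!\int_Yh(z,B)\cdot\partial_\alpha B=\int\!\!\int_Y\partial_\alpha w(z,B)=0.\tag{1.15}$$

*Moreover, $Q_{\rm vol}\in L^\infty(0,T;L^1(\Omega))$, the function $P$ is continuous, and*

$$P(z,g)\le C|g|^2,\qquad|P(z,g)-P(z',g)|\le C|z-z'||g|^2.$$

*Proof.* For large $L$, the map $B\mapsto B-h(z,B)/L$ is a contraction of $\mathbb R^3$, uniformly in $z$. Given $u\in L^2$, replace $h(z,B)$ by $L(B-u)$. The resulting linear problem splits into modes. Those with $\omega\ne0$ are uniquely solvable by the Lax–Milgram lemma. The mode $B_0$ is the projection of $u_0$ onto $\operatorname{curl}V$ in (1.5), and equals $u_0$ in (1.7).

For vanishing data, test with $\overline{A_\omega}$ in (1.5) and with $\overline{B_\omega-u_\omega}$ in (1.7). This gives $\operatorname{Re}\int(B_\omega-u_\omega)\cdot\overline{B_\omega}=0$. Hence $u\mapsto B$ is nonexpansive, and Banach's theorem yields a unique solution.

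The solution is Lipschitz in the data, and changing $z$ to $z'$ changes it by at most $C|z-z'|\,\|B\|_{L^2}$. Translating the data in $y$ shows $B\in H^1(Y;L^2)$. Testing (1.5) with $\omega\overline{A_\omega}$ and summing bounds $Q_{\rm vol}$.

By (1.7) and (1.15), $P=-\int_Yg\cdot\partial_\xi h(z,B)|_{\xi=0}$. Only the modes in $\Lambda_0$ enter this expression, and (1.7) controls their $H^2(0,\infty)$ norms. The assertions on $P$ follow. ∎

#### 1.4.2 The boundary layer

Throughout, we use the scaled product and norm

$$\langle u,v\rangle=\frac1\delta\int_Du\cdot\overline v,\qquad\|u\|^2=\langle u,u\rangle.$$

Fields defined on $\Omega$ are extended by zero.

There is $m\in C_c^\infty(D)^3$ with $a:=m\cdot\nu\ge c$ on $\Gamma$. For small $r_0$, the map $\Phi(p,r)=p+rm(p)$ is bi-Lipschitz from $\Gamma\times(-r_0,r_0)$ onto a collar of $\Gamma$, and $r>0$ corresponds to $\Omega$; see [14, Sec. 4]. Its Jacobian is $J=a+O(r)$. The function $\rho(\Phi(p,r))=r$, extended by $\pm r_0$, satisfies $\nabla\rho=\nu/a+O(r)$.

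We *unfold* a function $u$ to $\Gamma\times(0,\infty)$ by

$$(\mathcal Tu)(p,\xi)=u(\Phi(p,r))\quad\text{if }\ \delta\xi=\int_0^rJ(p,r')\,\mathrm dr',\quad0<r<r_0,$$

and set $\mathcal Tu=0$ otherwise. Then $\|\mathcal Tu\|_{L^2}\le\|u\|$, with equality if $u$ is supported in the inner half of the collar. Also $\mathcal T(\rho/\delta)\to\xi/a$ as $\delta\to0$. Integration along the rays gives, for $R>0$ and small $\delta$,

$$\int_{\Gamma\times(0,R)}\big|\mathcal Tu-u|_\Gamma\big|^2\le C_R\,\delta\int_\Omega|\nabla u|^2.\tag{1.16}$$

**Lemma 10.** *Let $F\in L^2(D)^3$ be curl-free near $\overline\Omega$, and let $U=\Pi F$. Then $U(\Phi(\cdot,-r))$ converges in $L^2(\Gamma)$, as $r\downarrow0$, to a tangential field $U|_\Gamma$. There are fields $K$ and $I$, linear in $F$ and supported in the inner half of the collar, such that $\|K\|+\|I\|$ is bounded uniformly in $\delta$ and*

$$\langle F-\Pi F,\delta\operatorname{curl}\varphi\rangle=\langle K,\delta\operatorname{curl}\varphi\rangle-\langle I,\varphi\rangle\qquad(\varphi\in V).\tag{1.17}$$

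*As $\delta\to0$, we have $\mathcal TK\to\hat K$ and $\mathcal TI\to\hat I=\nu\times\partial_\xi\hat K$ in $L^2$, where $\nu\times\hat K|_{\xi=0}=\nu\times U|_\Gamma$.*

*Proof.* The field $U$ is orthogonal to $\nabla H^1(G)$, and $\operatorname{curl}U=\operatorname{curl}F$ in $G$. In the exterior part of a small coordinate cylinder, we thus have $U=\nabla u$, where $u$ is harmonic with zero Neumann data on $\Gamma$.

For a cutoff $\zeta$, the function $\zeta u$ has its Laplacian and its Neumann data in $L^2$. Subtracting a Newtonian potential in $H^2_{\rm loc}$ leaves a harmonic function with $L^2$ Neumann data. By the theorem of Jerison and Kenig [19], the gradient of such a function has a nontangential maximal function in $L^2$, converges nontangentially almost everywhere, and attains the data. This proves the first claim.

Take $r_0$ so small that $F$ is curl-free in the collar. Let $\mathcal R$ be the reflection $\Phi(p,r)\mapsto\Phi(p,-r)$, and put $\tilde U=(D\mathcal R)^\top(U\circ\mathcal R)$ in the inner half. The fields $U$ and $\tilde U$ together form a curl-free field in the collar. Indeed, near $\Gamma$ they are locally the gradient of the even extension of $u$. As $r\downarrow0$, $\tilde U(\Phi(\cdot,r))$ converges in $L^2(\Gamma)$ to a field $\tilde U_\Gamma$ with tangential part $U|_\Gamma$.

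Fix $\chi\in C_c^\infty([0,r_0))$ with $\chi(0)=1$, and set in $\Omega$

$$K=\chi(\rho/\delta)\tilde U,\qquad I=\delta\operatorname{curl}K=\chi'(\rho/\delta)\nabla\rho\times\tilde U.$$

Then $F-\Pi F-K\in H(\operatorname{curl},D)$ has curl $-I/\delta$, which is (1.17). The remaining claims follow with $\hat K=\chi(\xi/a)\tilde U_\Gamma$. ∎

#### 1.4.3 Energy equality

Let $A$ solve (1.12). Here, and in Lemmas 14 and 15, we use only that $c\le\sigma\le C$ and $|\partial_tz|\le C$. Put

$$W=A-(0,\Pi F^\varepsilon),\qquad B=\operatorname{curl}W,\qquad H=h(z,B),\qquad E=-\frac\varepsilon\delta\,\partial_tW|_\Omega.$$

The Joule heat is $\delta^{-1}\sigma|E|^2$. Let $K_\omega(t)$ and $I_\omega(t)$ be the fields of Lemma 10 for $F_\omega(t)$, and form $K$ and $I$ from them as in (1.2). Then (1.12) becomes

$$\langle H-K,\delta\operatorname{curl}\varphi\rangle=\langle\sigma E-I,\varphi\rangle\qquad(\varphi\in V).\tag{1.18}$$

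The energy $\mathcal E=\delta^{-1}\int_Dw(z,B)-\langle K,B\rangle$ satisfies $c\|B\|^2-C\le\mathcal E\le C\|B\|^2+C$.

**Lemma 11.** *The function $\mathcal E$ is absolutely continuous, $\mathcal E(0)=0$, and*

$$\varepsilon\mathcal E'+\langle\sigma E,E\rangle=\langle I,E\rangle-\langle\varepsilon\partial_tK,B\rangle+\frac\varepsilon\delta\int_\Omega w_z\,\partial_tz.\tag{1.19}$$

*Proof.* Test (1.18) at time $t$ with $W(t')-W(t)$. By convexity of $w$,

$$
\begin{aligned}
\mathcal E(t')-\mathcal E(t)\ge{}&\delta^{-1}\langle(\sigma E-I)(t),W(t')-W(t)\rangle-\langle K(t')-K(t),B(t')\rangle\\
&+\delta^{-1}\int_\Omega\big[w(z(t'),B(t'))-w(z(t),B(t'))\big].
\end{aligned}
$$

Choose $t=t'\pm\ell$, divide by $\ell$ and let $\ell\downarrow0$. The two signs give the two inequalities in (1.19), in the sense of distributions.

Testing with $W$ gives $\mathcal E\le\delta^{-1}\langle\sigma E-I,W\rangle$. The mean of the right-hand side over $(0,\ell)$ tends to zero, since $\|W(t)\mathbf 1_\Omega\|=o(\sqrt t)$. On the other hand, $\mathcal E\ge-\langle K,B\rangle$, and $B(t)\rightharpoonup0$ in $L^2(\Omega)$ as $t\to0$. ∎

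## 2 Existence

This section proves Theorem 3. Its two lemmas also handle the thermal part of the limit.

### 2.1 The energy balance

**Lemma 12.** *A weak entropy solution with source $Q$ satisfies (1.13). The norms of $\theta$ in $L^p(\Omega_T)$, $p<5/3$, and of $\nabla\theta$ in $L^p(\Omega_T)$, $p<5/4$, are bounded in terms of the data and the mass of $Q$. If $Q\in L^2(\Gamma_T)$, then $\theta\in L^2(0,T;H^1(\Omega))$.*

*Proof.* We use the time-difference technique of Alt and Luckhaus [3]. For $t<0$, extend $(\theta,z)$ by the initial values and $\mathcal P$ by zero. By (1.10) and approximation, for almost all $t_1<t_2$ and all $0\le v\in H^1\cap L^\infty$,

$$\int_\Omega(s(t_2)-s(t_1))\,v\ge\int_{t_1}^{t_2}\mathcal P(r;v)\,\mathrm dr.\tag{2.1}$$

Put $\theta_k=\min\{\theta,k\}$ and $e^k=\theta_ks+\psi(\theta_k,z)$. This is the maximum in (1.3) taken over $r\le k$. Thus $e^k\uparrow e$, and

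$$e^k(t+\ell)-e^k(t)\ge\theta_k(t)\big(s(t+\ell)-s(t)\big)+\psi(\theta_k(t),z(t+\ell))-\psi(\theta_k(t),z(t)).$$

Multiply by $\zeta(t)/\ell$, where $\zeta\ge0$ is a test function. Use (2.1) with $v=\zeta(t)\theta_k(t)$, and integrate over $t$. The time averages of $\zeta\theta_k$ converge boundedly and in $L^2(0,T;H^1)$ as $\ell\downarrow0$. We obtain

$$
\begin{aligned}
&\int_{\Omega_T}\big(-e^k\partial_t\zeta+\kappa\theta_k\nabla\log\theta\cdot\nabla\zeta\big)-\int_\Omega e^k(0)\zeta(0)\\
&\qquad\ge\int_{\{\theta>k\}}\zeta\big(k\kappa|\nabla\log\theta|^2+r_k\big)+\int\zeta\,\frac{\theta_k}\theta\,\mathrm dQ,
\end{aligned}\tag{2.2}
$$

where $r_k=kf\,[\psi_z(k,z)/k-\psi_z(\theta,z)/\theta]$. Since $\partial_\theta(\psi_z/\theta)=-e_z/\theta^2$, we have $|r_k|\le C$.

Let $\zeta$ approximate $\mathbf 1_{(0,t)}$ and subtract the result from (1.11). This yields

$$k\int_{\{\theta>k\}}|\nabla\log\theta|^2\le C\big(\mathbf 1_{\{k<\sup\theta_0\}}+|\{\theta>k\}|+Q(\{\theta>k\})\big).\tag{2.3}$$

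Dyadic summation gives $\int_{\Omega_T}|\nabla\theta_k|^2\le Ck$. We now argue as in [7]. The bound in $L^\infty(0,T;L^1)$ and the Gagliardo–Nirenberg inequality give $|\{\theta>k\}|\le Ck^{-5/3}$ for $k\ge1$. Taking $k=\lambda^{3/4}$, we get $|\{|\nabla\theta|>\lambda\}|\le C\lambda^{-5/4}$.

Letting $k\to\infty$ in (2.2) gives (1.13) with "$\ge$" for $\zeta\ge0$. By (1.11), equality holds for nonincreasing $\zeta=\zeta(t)\ge0$. Such functions dominate any test function, so (1.13) follows.

Finally, integrate (2.3) over $k\in(0,N)$:

$$\int_{\Omega_T}|\nabla\theta_N|^2\le C+C\int\theta_N\,\mathrm dQ.$$

For $Q\in L^2(\Gamma_T)$, the trace inequality bounds the left-hand side uniformly in $N$. ∎

### 2.2 Compactness

**Lemma 13.** *Let $(\theta_n,z_n)$ be weak entropy solutions with sources $Q_n$ of bounded mass. Along a subsequence, $(\log\theta_n,z_n)\to(\log\theta,z)$ weakly in $L^2(0,T;H^1(\Omega))$ and strongly in $L^2(\Omega_T)$ and $L^2(\Gamma_T)$. Suppose that, for some heat source $Q$,*

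$$\int\phi(x,t,\theta_n)\,\mathrm dQ_n\to\int\phi(x,t,\theta)\,\mathrm dQ\quad\text{for all bounded continuous }\phi.\tag{2.4}$$

*Then $(\theta,z)$ is a weak entropy solution with source $Q$.*

*Proof.* Inequality (1.11) bounds $\theta_n$ in $L^\infty(0,T;L^1)$. Since $s\le C(1+\theta)$, inequality (1.10) with $\vartheta=\vartheta(t)$ bounds $\log\theta_n$ in $L^\infty(0,T;L^1)\cap L^2(0,T;H^1)$. Difference quotients in the phase equation bound $z_n$ in $L^\infty(0,T;H^1)$, so $z_n$ is compact in $L^2(\Omega_T)$.

The entropies $s_n$ are bounded in $L^2(0,T;H^1)$. The distributions $\partial_ts_n-\nabla\cdot(\kappa_n\nabla\log\theta_n)$ are nonnegative measures of mass at most $2\sup_t\int_\Omega|s_n|$. Hence $\partial_ts_n$ is bounded as a measure with values in $H^{-2}(\Omega)$. The Aubin–Lions lemma for such derivatives [22, Cor. 7.9] makes $s_n$, and hence $\log\theta_n$, compact in $L^2(\Omega_T)$. The traces converge by interpolation.

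In (1.10) and (1.11), we pass to the limit by weak lower semicontinuity and Fatou's lemma. For the source term in (1.10), use (2.4) with $\phi=\vartheta\min\{1/\theta,k\}$ and let $k\to\infty$. ∎

### 2.3 Convergence of a time discretization

Fix $\varepsilon$, $\delta$ and a step size $\tau$. In this subsection, superscripts denote time steps. Starting from $(\theta_0,z_0)$ and $W^0=0$, we proceed as follows.

1. Set $z^k=z^{k-1}+\tau f^{k-1}$.
2. Solve the strongly monotone problem (1.18) for $W^k\in V$ at time $k\tau$, with $z^k$, $\sigma^{k-1}$ and $E^k=-\varepsilon(W^k-W^{k-1})/(\delta\tau)$. Put $Q^k=\delta^{-1}\sigma^{k-1}|E^k|^2$.
3. Define $\theta^*$ by $s(\theta^*,z^k)=s^{k-1}$. Then $|\log\theta^*-\log\theta^{k-1}|\le C\tau$.
4. With $R^k=\min\{Q^k,1/\tau\}-(\psi_zf)^{k-1}\ge0$, solve the monotone Neumann problem
$$e(\theta^k,z^k)-e(\theta^*,z^k)-\tau\nabla\cdot(\kappa^{k-1}\nabla\theta^k)=\tau R^k.$$

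The maximum principle gives $\log\theta^k\in H^1\cap L^\infty$.

By (1.3), $e^k-e(\theta^*,z^k)\le\theta^k(s^k-s^{k-1})$. Testing Step 4 with $\vartheta/\theta^k$ therefore yields the discrete form of (1.10), with $R^k$ in place of $Q-\psi_zf$. Again by (1.3),

$$e(\theta^*,z^k)-e^{k-1}\le\psi(\theta^*,z^k)-\psi(\theta^*,z^{k-1})\le\tau(\psi_zf)^{k-1}+C\tau^2(1+\theta^{k-1}).$$

This gives the discrete form of (1.11) up to an error $O(\tau)$. Testing Step 2 with $W^k-W^{k-1}$ gives

$$
\begin{aligned}
\mathcal E^k-\mathcal E^{k-1}+\frac\tau\varepsilon\langle\sigma^{k-1}E^k-I^k,E^k\rangle\le{}&\frac1\delta\int_\Omega\big[w(z^k,B^{k-1})-w(z^{k-1},B^{k-1})\big]\\
&-\langle K^k-K^{k-1},B^{k-1}\rangle.
\end{aligned}\tag{2.5}
$$

The piecewise constant interpolants $B_\tau$ and $E_\tau$ are thus bounded in $L^\infty(0,T;L^2)$ and $L^2(\Omega_T)$, respectively. The proof of Lemma 13 gives compactness of $(\log\theta_\tau,z_\tau)$.

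Let $P_1$ be the orthogonal projection of $L^2(\Omega)^3$ onto the complement of $\nabla H^1(\Omega)$. The fields $P_1W_\tau=P_1\mathcal BB_\tau$ take values in a compact set, and their increments in time are at most $C(|t-t'|+\tau)^{1/2}$. A subsequence therefore converges strongly in $L^2(\Omega_T)$. Testing with $(P_1(W_\tau-W),B_\tau-B)\in V$ and using monotonicity, we find $B_\tau\to B$ in $L^2(D_T)$. So the limit solves (1.18).

Summing (2.5) and comparing with (1.19) gives

$$\limsup_{\tau\to0}\int_0^t\langle\sigma_\tau E_\tau,E_\tau\rangle\le\int_0^t\langle\sigma E,E\rangle\quad\text{for almost all }t.$$

Hence the Joule heats converge in $L^1(\Omega\times(0,t))$. We pass to the limit in the thermal inequalities as in Lemma 13. Together with Lemma 12, this proves Theorem 3. ∎

## 3 The high-frequency limit

We fix the weight $\eta(t)=\mathrm e^{-Lt}$, with $L$ large in terms of the data. For $\omega\ne0$, put

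$$\ell=\pi\varepsilon/|\omega|,\qquad\Delta_\omega u(t)=u(t+\ell)-u(t),$$

with $\Delta_\omega u(t)=0$ for $t>T-\ell$.

### 3.1 A priori estimates independent of frequency and skin depth

**Lemma 14.** *Uniformly in $\varepsilon,\delta\in(0,1]$,*

$$\varepsilon\sup_t\|B\|^2+\int_0^T\|E\|^2\le C,\qquad\int_0^T\big(\|\Delta_\omega B\|^2+\|\Delta_\omega H\|^2\big)\le C_\omega.\tag{3.1}$$

*Proof.* Let $M=\sup_t\|B\|$ and $N^2=\int_0^T\|E\|^2$. Subtract (1.18) at the times $t+\ell$ and $t$, and test with $\Delta_\omega W$:

$$\langle\Delta_\omega(H-K),\Delta_\omega B\rangle=-\Big\langle\Delta_\omega(\sigma E-I),\frac1\varepsilon\int_t^{t+\ell}E\Big\rangle.$$

The time integral of the right-hand side is at most $C_\omega(1+N)N$. No regularity of $\sigma$ is used here. Since $|\Delta_\omega z|\le C\ell$, monotonicity of $h$ gives

$$\int_0^T\big(\|\Delta_\omega B\|^2+\|\Delta_\omega H\|^2\big)\le C_\omega(1+N+\varepsilon M)^2.$$

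The function $\mathrm e^{-\mathrm i\omega t/\varepsilon}$ changes sign under the shift by $\ell$. Hence, for $u\in\{B,H\}$ and any $\phi$ that is Lipschitz in time,

$$\Big|\int_0^t\mathrm e^{-\mathrm i\omega r/\varepsilon}\big\langle u+\tfrac12\Delta_\omega u,\phi\big\rangle\,\mathrm dr\Big|\le C_\omega\,\varepsilon M\sup_r\big(\|\phi\|+\|\partial_t\phi\|\big).\tag{3.2}$$

Multiply (1.19) by $\eta$. For large $L$, the term $L\varepsilon\eta\mathcal E$ absorbs the term with $w_z$, so

$$\varepsilon\eta(t)\mathcal E(t)+\int_0^t\eta\langle\sigma E,E\rangle\le\int_0^t\eta\big(\langle I,E\rangle-\langle\varepsilon\partial_tK,B\rangle\big)+C\varepsilon.\tag{3.3}$$

We have $\varepsilon\partial_tK=\sum_{\Lambda_0}(\mathrm i\omega K_\omega+\varepsilon\partial_tK_\omega)\mathrm e^{\mathrm i\omega t/\varepsilon}$. By (3.2), we may replace $B$ by $-\frac12\Delta_\omega B$ in the term with frequency $\omega$, at the cost of $C\varepsilon M$. The right-hand side of (3.3) is therefore at most $C(1+N+\varepsilon M)$. Thus $\varepsilon M^2+N^2\le C(1+N+\varepsilon M)$, and (3.1) follows. ∎

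In particular, the Joule heats have uniformly bounded mass.

### 3.2 The rectified current

Lemma 14 does not bound $B$ itself. An oscillating conductivity may rectify part of the eddy current, and the resulting slow field would shift the working point of a nonlinear material. This effect is measured by

$$\Theta=\frac1\delta\int_0^T\eta\,\langle\sigma E,W\rangle.$$

**Lemma 15.**

1. *If $|\partial_t\sigma|\le C$ and $L$ is large, then $\Theta\le0$.*
2. *If $\delta$ is fixed, $\varepsilon_n\to0$ and $\sigma_n\to\sigma$ in measure, then $\Theta_n\to0$.*

*Proof.* For (1), insert $E=-\varepsilon\delta^{-1}\partial_tW$ and integrate by parts, using $\partial_t(\eta\sigma)\le0$.

In (2), constants may depend on $\delta$. Testing (1.18) with $(\mathcal BB,B)\in V$ gives $\|B\|\le C(1+\|E\|)$. For small $\varepsilon$, (1.19) then implies $\varepsilon\mathcal E'+c\,\mathcal E\le C$. Hence $\sup_t\|B_n\|\le C$.

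For a weight $b\in[c,C]$, let $P_b$ be the $b$-orthogonal projection of $L^2(\Omega)^3$ onto the complement of $\nabla H^1(\Omega)$. If $b_n\to b$ in measure, then $P_{b_n}\to P_b$ strongly.

Divide $(0,T)$ into $\lceil\varepsilon_n^{-1/2}\rceil$ equal intervals, and let $b_n$ be the time average of $\sigma$ on each of them. Then $b_n\to\sigma$ in measure. Put $U_n=P_{b_n}W_n=P_{b_n}\mathcal BB_n$. By (1.12), $\sigma_nE_n$ is orthogonal to gradients. Therefore

$$\delta\Theta_n=\int_0^T\eta\langle(\sigma_n-b_n)E_n,U_n\rangle-\frac{\varepsilon_n}{2\delta}\sum_{\text{intervals}}\int\eta\,\frac{\mathrm d}{\mathrm dt}\langle b_nU_n,U_n\rangle.$$

The last term is $O(\varepsilon_n^{1/2})$.

It suffices to treat a subsequence along which $\sigma_n(t)$ and $b_n(t)$ converge to $\sigma(t)$ in measure for almost all $t$. For such $t$, the set $\{U_n(t)\}$ is relatively compact in $L^2(\Omega)$, because $\mathcal B$ is compact. Thus $\|(\sigma_n-b_n)U_n\|(t)\to0$, boundedly in $t$. By (3.1), the first term tends to zero as well. ∎

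By Lemmas 13 and 14, the conductivities of all weak entropy solutions form a set that is relatively compact in measure. Lemma 15 (2) therefore provides $\varepsilon_0(\delta)>0$ such that every weak entropy solution with $\varepsilon\le\varepsilon_0(\delta)$ satisfies $\Theta\le\delta$. This is the function in Theorem 4.

### 3.3 Convergence of the Joule heat

**Proposition 16.** *Let $(\theta_n,z_n)$ converge as in Lemma 13, with $|\partial_tz_n|\le C$. Let $A_n$ solve (1.12) with these coefficients and with $\varepsilon_n\to0$. Assume that $\delta_n$ is fixed or tends to zero, and that $h$ is linear or $\limsup\Theta_n\le0$. Then (2.4) holds, with $Q=Q_{\rm vol}$ for fixed $\delta_n$ and $Q=Q_{\rm surf}$ for $\delta_n\to0$.*

*Proof.* The limit is determined by $(\theta,z)$, so we may pass to subsequences. We treat both regimes together, using the following notation.

| | space $Z$ | unfolding | operator $\mathcal C$ | domain of $\mathcal C$ |
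|---|---|---|---|---|
| fixed $\delta$ | $D$ with measure $\mathrm dx/\delta$ | identity | $\delta\operatorname{curl}$ | $V$ |
| $\delta\to0$ | $\Gamma\times(0,\infty)$ | $\mathcal T$ | $\nu\times\partial_\xi$ | $L^2(\Gamma;H^1(0,\infty))^3$ |

We write $\mathcal T$ for the unfolding in both cases and $(\cdot,\cdot)$ for the product of $L^2(Z)$. For fixed $\delta$, put $\hat K_\omega=K_\omega$ and $\hat I_\omega=I_\omega$. By (1.16), $\mathcal T\log\theta_n$ and $\mathcal Tz_n$ converge locally in measure. In the second regime their limits are the traces of $\log\theta$ and $z$.

*Step 1: Modes.* By (3.1), we may assume that, weakly in $L^2(Z_T)$,

$$\mathrm e^{-\mathrm i\omega t/\varepsilon}\,\mathcal TE_n\rightharpoonup\hat E_\omega,\qquad-\tfrac12\mathrm e^{-\mathrm i\omega t/\varepsilon}\,\mathcal T\Delta_\omega(B_n,H_n)\rightharpoonup(\hat B_\omega,\hat H_\omega).\tag{3.4}$$

The first relation holds for all $\omega\in\Lambda$, the second for $\omega\ne0$.

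The error in (3.2) is $O(\sqrt\varepsilon)$. Against test functions that are Lipschitz in time, $\mathrm e^{-\mathrm i\omega t/\varepsilon}B_n$ and $\mathrm e^{-\mathrm i\omega t/\varepsilon}H_n$ therefore have the limits $\hat B_\omega$ and $\hat H_\omega$. If $\int_0^T\|B_n\|^2$ is bounded, these are ordinary weak limits, and we define $\hat B_0$ and $\hat H_0$ in the same way. Statements about $\omega=0$ below refer to this situation.

For any bounded sequence $u_n$ in $L^2(Z_T)$ with modes $\hat u_\omega$, the Riemann–Lebesgue lemma gives Bessel's inequality

$$\sum_\omega\|\hat u_\omega\|^2_{L^2}\le\liminf_n\|u_n\|^2_{L^2}.$$

*Step 2: Limit equations.* We claim that, for almost all $t$, the mode $\hat E_\omega$ lies in the domain of $\mathcal C$, and that

$$\mathcal C\hat E_\omega=-\mathrm i\omega\hat B_\omega,\qquad(\hat H_\omega-\hat K_\omega,\mathcal C\Psi)=(\sigma\hat E_\omega-\hat I_\omega,\Psi)\tag{3.5}$$

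for all $\Psi$ in this domain.

Let $\delta$ be fixed. The second equation is the limit of (1.18). For $\phi\in C_c^\infty(0,T)$, the element $\varepsilon\int\partial_t(\phi\,\mathrm e^{-\mathrm i\omega t/\varepsilon})W_n\,\mathrm dt$ of $V$ converges weakly to the pair $\int\phi\,(\delta\hat E_\omega,-\mathrm i\omega\hat B_\omega)\,\mathrm dt$. Since $V$ is closed, the first equation follows.

Let $\delta\to0$. Take $\phi\in C_c^\infty(D_T)^3$ and $\beta\in C_c^\infty([0,\infty))$, and put $\varphi_n=\phi\,\beta(\rho_+/\delta)$. Then

$$\delta\operatorname{curl}\varphi_n=\mathbf 1_\Omega\,\beta'(\rho/\delta)\nabla\rho\times\phi+\delta\beta(\rho_+/\delta)\operatorname{curl}\phi.$$

The last term is $O(\sqrt\delta)$ in the norm $\|\cdot\|$. With $\Psi=\phi(p,t)\beta(\xi/a)$, we have $\mathcal T\varphi_n\to\Psi$, and the unfolding of the first term converges to $\mathcal C\Psi$ in $L^2$. Such functions $\Psi$ span a dense set. Testing (1.18) with $\mathrm e^{\mathrm i\omega t/\varepsilon}\varphi_n$ thus gives the second equation.

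Next take $\beta\in C_c^\infty(0,\infty)$ and test the identity $\varepsilon\partial_tB_n+\delta\operatorname{curl}E_n=0$ in $\Omega_T$ in the same way. This gives the first equation in distributions. Normal test fields in the second equation show that $\hat E_\omega$ is tangential. Hence $\hat E_\omega$ lies in the domain of $\mathcal C$, and the claim is proved.

Choosing $\Psi=\hat E_\omega$ in (3.5), we obtain the complex power balance

$$\mathrm i\omega(\hat H_\omega-\hat K_\omega,\hat B_\omega)=(\sigma\hat E_\omega-\hat I_\omega,\hat E_\omega).\tag{3.6}$$

For $\omega=0$, it gives $\hat E_0=0$. We also have $(\hat H_0,\hat B_0)=0$. For fixed $\delta$, this follows from (3.5) and $\hat B_0\in\operatorname{curl}V$. For $\delta\to0$, equation (3.5) gives $\nu\times\partial_\xi\hat H_0=0$, and $\nabla\cdot B_n=0$ gives $\nu\cdot\partial_\xi\hat B_0=0$. By square integrability, $\hat H_0$ is normal and $\hat B_0$ is tangential.

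*Step 3: The magnetic law.* First let $h$ be linear. Then

$$\|\Delta_\omega B_n-\mu(z_n)\Delta_\omega H_n\|\le C_\omega\,\varepsilon\sup_t\|B_n\|\to0.$$

So $\hat B_\omega=\mu(z)\hat H_\omega$ for $\omega\ne0$. By (3.6), the modes with $\omega\notin\Lambda_0\cup\{0\}$ vanish. We put $\hat B_0=\hat H_0=0$.

Now let $\limsup\Theta_n\le0$. Two integrations by parts give

$$R_n(t):=\frac1\varepsilon\int_t^T\eta I\,\mathrm dr=\sum_{\omega\in\Lambda_0}\frac1{\mathrm i\omega}\Big[\eta I_\omega\,\mathrm e^{\mathrm i\omega r/\varepsilon}\Big]_{r=t}^{r=T}+O(\varepsilon)$$

in the norm $\|\cdot\|$. Test (1.18) with $\eta W_n/\delta$ and integrate the term with $I$ by parts in time:

$$\int_0^T\eta\langle H_n,B_n\rangle=\int_0^T\big(\eta\langle K,B_n\rangle+\langle R_n,E_n\rangle\big)+\Theta_n.\tag{3.7}$$

This bounds $\int_0^T\|B_n\|^2$. By Bessel's inequality, the modes define functions $\hat B,\hat H\in L^2(Z_T\times Y)$.

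The boundary term at $r=T$ in $R_n$ does not contribute to the limit, since $\hat E_0=0$. Therefore

$$
\begin{aligned}
\limsup_n\int_0^T\eta\langle H_n,B_n\rangle&\le\operatorname{Re}\sum_{\omega\in\Lambda_0}\int_0^T\eta\Big[(\hat K_\omega,\hat B_\omega)-\frac{(\hat I_\omega,\hat E_\omega)}{\mathrm i\omega}\Big]\\
&=\operatorname{Re}\sum_{\omega\in\Lambda}\int_0^T\eta\,(\hat H_\omega,\hat B_\omega)=\int_{Z_T\times Y}\eta\,\hat H\cdot\hat B.
\end{aligned}
$$

The first equality follows from the imaginary part of (3.6) and from $(\hat H_0,\hat B_0)=0$.

Let $\Psi$ be a real trigonometric polynomial on $Y$ with coefficients in $L^2(Z_T)^3$, and let $\Psi_n$ be its value at $y=\alpha t/\varepsilon_n$. By monotonicity,

$$\int_{Z_T}\eta\,\big(\mathcal TH_n-h(\mathcal Tz_n,\Psi_n)\big)\cdot(\mathcal TB_n-\Psi_n)\ge0.$$

Since $H_n\cdot B_n\ge0$, we have $(\mathcal TH_n,\mathcal TB_n)\le\langle H_n,B_n\rangle$. Dominated convergence allows us to replace $\mathcal Tz_n$ by $z$. The function $h(z,\Psi)$ is a limit of trigonometric polynomials in $L^2(Z_T;C(Y))$. We may thus pass to the limit and find

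$$\int_{Z_T\times Y}\eta\,(\hat H-h(z,\Psi))\cdot(\hat B-\Psi)\ge0.$$

By density and Minty's argument, $\hat H=h(z,\hat B)$.

*Step 4: Identification.* For fixed $\delta$, equations (3.5) and (1.17) say that $\hat B+\Pi F$ solves (1.5), with $A_\omega=\mathrm i\delta\hat E_\omega/\omega$ in $\Omega$ for $\omega\neq0$.

For $\delta\to0$, the field $\hat B$ is tangential. By isotropy, so is $\hat H$. Integrating by parts in (3.5), we obtain

$$\nu\times\partial_\xi\hat H_\omega=\sigma\hat E_\omega,\qquad\hat H_\omega|_{\xi=0}=g_\omega,\qquad\partial_\xi^2\hat H_\omega=\mathrm i\omega\sigma\hat B_\omega.$$

This is (1.7) in the variable $\sqrt\sigma\,\xi$.

In both regimes, $\sum_{\omega\neq0}\sigma|\hat E_\omega|^2$ on $Z$ therefore represents the asserted source $Q$, after integration in $\xi$ when $\delta\to0$. Lemma 9 also gives $\sum_\omega\mathrm i\omega(\hat H_\omega,\hat B_\omega)=0$.

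*Step 5: No power is lost.* Let $n\to\infty$ in (3.3) with $t=T$, and sum (3.6) over $\omega\ne0$. By the last identity,

$$
\begin{aligned}
\limsup_n\int\eta\,\mathrm dQ_n&\le\sum_{\omega\in\Lambda_0}\int_0^T\eta\big[(\hat I_\omega,\hat E_\omega)-\mathrm i\omega(\hat K_\omega,\hat B_\omega)\big]\\
&=\sum_{\omega\ne0}\int_0^T\eta\,(\sigma\hat E_\omega,\hat E_\omega)=\int\eta\,\mathrm dQ.
\end{aligned}\tag{3.8}
$$

For bounded continuous $\phi\ge0$, apply Bessel's inequality to $\mathcal T\big(\sqrt{\phi(x,t,\theta_n)\sigma_n}\,E_n\big)$. This gives

$$\liminf_n\int\phi(x,t,\theta_n)\,\mathrm dQ_n\ge\int\phi(x,t,\theta)\,\mathrm dQ.$$

For general $\phi$, we use this bound for $C\eta\pm\phi$ with large $C$. Together with (3.8), it proves (2.4). ∎

### 3.4 Proofs of Theorem 4 and Corollary 6

By Lemma 14, the sources $Q_n$ have bounded mass, so Lemma 13 provides a convergent subsequence. In cases (V), (S)(b) and (S)(c), Section 3.2 shows that $\limsup\Theta_n\le0$. In case (S)(a), $h$ is linear. Proposition 16 thus gives (2.4), and Lemma 13 identifies the limit as a weak entropy solution. The convergence in $L^p$ follows from the bound in Lemma 12. This proves Theorem 4. ∎

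For the corollary, regard $\sigma_n$ and $z_n$ as given. The electromagnetic part of Section 2.3 yields a solution $A_n^1$ of (1.12) for the source $F^{\varepsilon_n}$. Write $A_n=A_n^1+(\delta_n'/\delta)^{1/2}A_n^2$. By linearity, $A_n^2$ solves (1.12) with the parameters $(\varepsilon_n',\delta_n')$ and the source $\tilde F^{\varepsilon_n'}$. The corresponding Joule heats satisfy

$$|Q_n-Q_n^1-Q_n^2|\le2\sqrt{Q_n^1Q_n^2}.$$

Lemmas 14 and 13 give compactness, and Proposition 16 applies to $Q_n^1$ and $Q_n^2$. The limit of $Q^1_n$ does not charge $\Gamma_T$, while that of $Q_n^2$ is carried by $\Gamma_T$. Splitting $\Omega$ into a thin neighbourhood of $\Gamma$ and its complement shows $\int\sqrt{Q_n^1Q_n^2}\to0$. We conclude as above. ∎

## 4 Uniqueness and inductor design

### 4.1 Uniqueness for the surface model

We prove Theorem 7 by a weighted $L^1$ estimate. Let $(\theta_j,z_j)$, $j=1,2$, be two solutions. Put $u_j=e_1(\theta_j)$ and $U_j=\int_1^{\theta_j}\kappa$. By Lemma 12, $u_j\in L^2(0,T;H^1)$ and $\partial_tu_j\in L^2(0,T;(H^1)^*)$, and

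$$\partial_tu_j-\Delta U_j=-e_2'(z_j)f(\theta_j,z_j),\qquad-\partial_\nu U_j=\mathcal Q(\cdot,\cdot,\theta_j,z_j).$$

For $M>0$, let $\phi$ be the first eigenfunction of the form $\int_\Omega|\nabla v|^2-M\int_\Gamma v^2$. It is positive in $\Omega$, and it is bounded by Moser iteration.

Test the difference of the equations with $\phi\,S_\lambda(u_1-u_2)$, where $S_\lambda(r)=\max\{-1,\min\{r/\lambda,1\}\}$. Since $\kappa/e_1'$ is Lipschitz, the term containing $S_\lambda'$ is bounded from below by

$$-C\int_{\{0<|u_1-u_2|<\lambda\}}|\nabla u_2|\,|\nabla(u_1-u_2)|,$$

which tends to zero with $\lambda$. The other diffusion term converges to $\int\nabla|U_1-U_2|\cdot\nabla\phi$, and we evaluate it with the eigenvalue equation. With $d=|\theta_1-\theta_2|+|z_1-z_2|$, we obtain

$$\int_\Omega\phi|u_1-u_2|(t)+cM\int_0^t\!\!\int_\Gamma\phi|\theta_1-\theta_2|\le C_M\int_0^t\!\!\int_\Omega\phi\,d+C\int_0^t\!\!\int_\Gamma\phi\,d.$$

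Here $c$ and $C$ do not depend on $M$. The phase equation gives $|z_1-z_2|(t)\le C\int_0^t|\theta_1-\theta_2|$ in $\Omega$, and hence for the traces on $\Gamma$. For large $M$, the last term is absorbed. Gronwall's lemma completes the proof. ∎

### 4.2 Approximation of heating patterns

For $F\in L^2(G)^3$ with compact support in $G$, write $\mathcal GF=\Pi F|_\Gamma$. The following Runge property is proved by the duality method of Lax [20].

**Lemma 17.** *The closure of $\mathcal G\,C_c^\infty(\Sigma)^3$ in $L^2(\Gamma)^3$ contains $\nabla_\Gamma u$ for every Lipschitz function $u$ with compact support in $D$.*

*Proof.* Suppose that $\operatorname{curl}F\in L^2$ on the support of $m$. The solenoidal field $U=\Pi F$ satisfies the Rellich identity

$$\nabla\cdot\Big(\tfrac12|U|^2m-(U\cdot m)U\Big)=\tfrac12|U|^2\nabla\cdot m-U\cdot(Dm)U+m\cdot(U\times\operatorname{curl}U).$$

Multiply by $\min\{1,|\rho|/r\}$, integrate over $G$ and let $r\to0$. Since $U|_\Gamma$ is tangential by Lemma 10,

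$$\|\mathcal GF\|^2_{L^2(\Gamma)}\le C\|\Pi F\|_{L^2}\big(\|\Pi F\|_{L^2}+\|\operatorname{curl}F\|_{L^2(G\cap\operatorname{supp}m)}\big).\tag{4.1}$$

The field $m$ can be cut off to any neighbourhood of $\Gamma$. Hence $\mathcal G$ is bounded on $L^2(G')^3$ for every $G'\Subset G$.

Let $v\in L^2(\Gamma)^3$ be orthogonal to $\mathcal G\,C_c^\infty(\Sigma)^3$. The functional $F\mapsto\int_\Gamma v\cdot\mathcal GF$ is represented by some $v^*\in L^2_{\rm loc}(G)^3$. The projection $\Pi$ annihilates gradients, and it fixes the curls of test fields in $G$, whose traces vanish. So $v^*$ is divergence-free and curl-free, hence analytic. It vanishes in $\Sigma$ and therefore in $G$.

Now put $\zeta_r=\mathbf 1_G\min\{1,(|\rho|/r-1)_+\}$ and $F_r=\zeta_r\nabla u$. Since $\Pi(\mathbf 1_G\nabla u)=0$, we have $\|\Pi F_r\|_{L^2}\le C\sqrt r$. Also $\|\operatorname{curl}F_r\|_{L^2}\le C/\sqrt r$. By (4.1), $\mathcal GF_r$ is bounded in $L^2(\Gamma)$. For $\varphi\in C_c^\infty(D)^3$, Green's formula gives

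$$\int_\Gamma(\nu\times\mathcal GF_r)\cdot\varphi=\int_G(F_r-\Pi F_r)\cdot\operatorname{curl}\varphi\ \to\ \int_G\nabla u\cdot\operatorname{curl}\varphi=-\int_\Gamma(\nu\times\nabla_\Gamma u)\cdot\varphi.$$

Thus $\mathcal GF_r\rightharpoonup-\nabla_\Gamma u$. Since $v$ is orthogonal to each $\mathcal GF_r$, it is orthogonal to $\nabla_\Gamma u$. ∎

*Proof of Theorem 8.* For the source $F\cos(t/\varepsilon)$, formula (1.9) reads $Q_{\rm surf}=\sqrt{\mu/(8\sigma)}\,|\mathcal GF|^2$. Choose a finite sum $\beta=\sum_jt^j\beta_j(x)$, with $\beta_j\in C_c^\infty(D)$, such that $\beta^2$ is close to $\sqrt8\,q$ in $L^1(\Gamma_T)$.

Let $d_r$ be the distance to a finite $r$-net in $\Gamma$, with $r\to0$ along a sequence. For almost every $p\in\Gamma$, the gradient $\nabla_\Gamma d_r(p)$ is the tangential part of $(p-x)/|p-x|$, where $x$ is a nearest point of the net. These chords become tangential wherever $\Gamma$ has a tangent plane. Hence $|\nabla_\Gamma d_r|\to1$ almost everywhere, while $d_r\le r$ on $\Gamma$. It follows that $|\nabla_\Gamma(\beta d_r)|^2\to\beta^2$ in $L^1(\Gamma_T)$.

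Apply Lemma 17 to each function $\beta_jd_r$. We obtain fields $F^l$, polynomial in $t$ with coefficients in $C_c^\infty(\Sigma)^3$, such that

$$q_l:=|\mathcal GF^l|^2/\sqrt8\to q\quad\text{in }L^1(\Gamma_T).$$

By Lemmas 12 and 13, any sequence of solutions with boundary sources $q_l\sqrt{\mu/\sigma}$ has a subsequence that converges in $L^1(\Omega_T)$ to a solution with source $q\sqrt{\mu/\sigma}$. Condition (2.4) holds here because the traces converge in measure. For some large $l$, every solution for $q_l$ is therefore within $\gamma/2$ of a solution for $q$.

Fix $F=F^l$. By Theorem 4 (S)(a), there is $\varepsilon_1>0$ such that, for $\varepsilon,\delta\le\varepsilon_1$, every weak entropy solution of (1.1) is within $\gamma/2$ of a solution for $q_l$. ∎

The approach to singular limits through an entropy inequality and a total energy balance, used throughout, follows Feireisl and Novotný [18].

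## References

1. P. D. Agarwal, Eddy-current losses in solid and laminated iron, *Trans. AIEE, Part I* 78 (1959).
2. G. Allaire, Homogenization and two-scale convergence, *SIAM J. Math. Anal.* 23 (1992).
3. H. W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, *Math. Z.* 183 (1983).
4. J. M. Arrieta, A. Jiménez-Casas, A. Rodríguez-Bernal, Flux terms and Robin boundary conditions as limit of reactions and potentials concentrating at the boundary, *Rev. Mat. Iberoam.* 24 (2008).
5. F. Bachinger, U. Langer, J. Schöberl, Numerical analysis of nonlinear multiharmonic eddy current problems, *Numer. Math.* 100 (2005).
6. G. R. Barrenechea, K. MacKenzie, A. J. Salgado, Analysis and approximation of a two-dimensional induction heating problem, arXiv:2606.24517.
7. L. Boccardo, T. Gallouët, Non-linear elliptic and parabolic equations involving measure data, *J. Funct. Anal.* 87 (1989).
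8. G. Caloz, M. Dauge, E. Faou, V. Péron, On the influence of the geometry on skin effect in electromagnetism, *Comput. Methods Appl. Mech. Engrg.* 200 (2011).
9. C. Carretero, J. Acero, J. M. Burdío, Normalized nonlinear impedance boundary condition in anhysteretic magnetic material for eddy current problems, 2024, zaguan.unizar.es/record/135330.
10. S. Clain, J. Rappaz, M. Swierkosz, R. Touzani, Numerical modeling of induction heating for two-dimensional geometries, *Math. Models Methods Appl. Sci.* 3 (1993).
11. O. Coulaud, Asymptotic analysis of magnetic induction with high frequency for solid conductors, *RAIRO Modél. Math. Anal. Numér.* 32 (1998).
12. M. Dauge, P. Dular, L. Krähenbühl, V. Péron, R. Perrussel, C. Poignard, Corner asymptotics of the magnetic potential in the eddy-current model, *Math. Methods Appl. Sci.* 37 (2014).
13. P.-E. Druet, O. Klein, J. Sprekels, F. Tröltzsch, I. Yousept, Optimal control of three-dimensional state-constrained induction heating problems with nonlocal radiation effects, *SIAM J. Control Optim.* 49 (2011).
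14. S. Hofmann, M. Mitrea, M. Taylor, Geometric and transformational properties of Lipschitz domains, Semmes–Kenig–Toro domains, and other classes of finite perimeter domains, *J. Geom. Anal.* 17 (2007).
15. D. Hömberg, A mathematical model for induction hardening including mechanical effects, *Nonlinear Anal. Real World Appl.* 5 (2004).
16. D. Hömberg, R. Lasarzik, Weak entropy solutions to a model in induction hardening, existence and weak-strong uniqueness, arXiv:2001.01519.
17. D. Hömberg, T. Petzold, E. Rocca, Analysis and simulations of multifrequency induction hardening, *Nonlinear Anal. Real World Appl.* 22 (2015).
18. E. Feireisl, A. Novotný, *Singular Limits in Thermodynamics of Viscous Fluids*, Birkhäuser, 2009.
19. D. Jerison, C. Kenig, The Neumann problem on Lipschitz domains, *Bull. Amer. Math. Soc.* 4 (1981).
20. P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, *Comm. Pure Appl. Math.* 9 (1956).
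21. R. C. MacCamy, E. Stephan, A skin effect approximation for eddy current problems, *Arch. Rational Mech. Anal.* 90 (1985).
22. T. Roubíček, *Nonlinear Partial Differential Equations with Applications*, 2nd ed., Birkhäuser, 2013.
23. R. Touzani, J. Rappaz, *Mathematical Models for Eddy Currents and Magnetostatics*, Springer, 2014.
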